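\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\JJ}{\mathbb J}
\newcommand{\cN}{\mathcal N}
\newcommand{\me}{\mathrm e}
\newcommand{\mi}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A direct proof of global rigidity]{A direct proof of global rigidity
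for smooth quasiperiodic Schr\"odinger cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every irrational frequency and almost every energy, a one-frequency
Schr\"odinger cocycle is $C^\infty$ rotations reducible unless its Lyapunov
exponent is positive. Cheng-Ge-You-Zhou proved this for ultra-differentiable
potentials, and Argentieri-Fayad for all smooth ones. Both proofs renormalize
the cocycle and then run an infinite conjugation scheme. We give a short proof
for all smooth potentials which needs neither step and makes no use of the
rotation number. It shows that the $L^2$ conjugacy of Kotani theory, once
normalized, is already smooth. The main tools are the commutation relation
between transfer matrices and Cauchy's estimate.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\T=\R/\Z$. An irrational number $\alpha$ and a map
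$A\in C^\infty(\T,SL(2,\R))$ define the quasiperiodic cocycle
\[
(\alpha,A):\T\times\R^2\to\T\times\R^2,\qquad (x,w)\mapsto(x+\alpha,A(x)w).
\]
This paper is about Schr\"odinger cocycles,
\[
A(x)=S_E^V(x)=\begin{pmatrix}E-V(x)&-1\\1&0\end{pmatrix},
\]
whose orbits are the solutions of $H_{V,\alpha,x}\psi=E\psi$, where
\[
(H_{V,\alpha,x}\psi)_j=\psi_{j+1}+\psi_{j-1}+V(x+j\alpha)\psi_j .
\]
One calls $(\alpha,A)$ \emph{$C^\infty$ rotations reducible} if
\begin{equation}\label{conj}
B(x+\alpha)A(x)B(x)^{-1}\in SO(2,\R)
\end{equation}
for some smooth $B:\T\to SL(2,\R)$. At almost every energy with zero Lyapunov
exponent, Kotani theory solves \eqref{conj} with $B\in L^2$. The rigidity
problem is to pass from $L^2$ to $C^\infty$.

\subsection{Global rigidity for smooth Schr\"odinger cocycles}

The problem was solved by Avila-Krikorian \cite{AK06} for recurrent Diophantine
$\alpha$, and by Fayad-Krikorian \cite{FK} for Diophantine $\alpha$. Arbitrary
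irrational frequencies were first reached by Avila-Fayad-Krikorian \cite{AFK},
for analytic $V$. Cheng-Ge-You-Zhou \cite[Theorem 1.1]{CGYZ} then treated
$M$-ultra-differentiable potentials, that is, smooth $V$ with
$\|V^{(k)}\|_{C^0}\le Cr^{-k}M_k$, when $(M_k)$ is log-convex and
$\ln(M_{k+1}/M_k)=o(k)$. Argentieri-Fayad \cite{AF} later removed the growth
condition. We give a new proof of the result in this last form, which contains
the main theorem of \cite{CGYZ}.

\begin{theorem}\label{main}
Let $\alpha\in\R\setminus\Q$ and $V\in C^\infty(\T,\R)$. For Lebesgue almost
every $E\in\R$, if the Lyapunov exponent of $(\alpha,S_E^V)$ is zero, then
$(\alpha,S_E^V)$ is $C^\infty$ rotations reducible.
\end{theorem}

\begin{remark}
For these energies we show that $(B^TB)^{1/2}$, where $B$ is Kotani's
conjugacy, agrees almost everywhere with a smooth map. We neither use nor
reprove the local theorems of \cite{CGYZ,AF} on cocycles close to constants.
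The results of \cite{CGYZ} on Last's conjecture are not considered here.
\end{remark}

After Kotani theory, the proofs in \cite{AFK,CGYZ,AF} all have three further
parts. The Deift-Simon theorem \cite{DS} is used to impose an arithmetic
condition on the fibered rotation number. Renormalization \cite{AK06,AK15}
replaces the cocycle by one that is close to a constant. Finally a local
theorem builds the conjugacy as an infinite product. In \cite{CGYZ} the local
theorem comes from a KAM scheme along CD bridges. In \cite{AF}, the simplest
earlier proof we know, it comes from repeated use of the ``cheap trick'' of
\cite{FK} at each term of a specially chosen subsequence of denominators,
together with bounds on Birkhoff sums and estimates of high derivatives carried
through the scheme.

The proof below quotes only Kotani's theorem and textbook analysis. It
constructs no sequence of conjugacies and does not distinguish Diophantine from
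Liouvillean scales. It consists of one induction, involving one derivative,
which shows that the transfer matrices $A_{q_n}$ stay bounded near a typical
phase. Their axes of rotation then converge to Kotani's invariant section.

Several ideas come from earlier work. That an $L^2$ conjugacy controls the
transfer matrices near a typical phase is due to Avila-Krikorian
\cite{AK06,AK15}. Our Lemma \ref{start} is a version of the estimate behind
their convergence of renormalization, and we prove it directly. Working with
$A_{q_n}$, keeping it away from $\pm\mathrm{Id}$, and passing information
through a commutation relation are ideas of \cite{FK,AFK}. Excluding energies
by means of periodic operators is in the spirit of Last \cite{Last}. The near
constancy of the trace in Lemma \ref{commute} is an analogue of the generalized
Chambers formula \cite{JM}, and Lemma \ref{improve} is reminiscent of Avila's
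quantization of acceleration \cite{Avila}. Detecting smoothness by holomorphic
approximation on thin strips is the classical device of Bernstein, Jackson and
Moser.

\subsection{The spectral application}

A continuous solution of \eqref{conj} bounds all transfer matrices. Hence, as
in \cite{AFK,CGYZ,AF}, one obtains the Schr\"odinger conjecture for these
operators in the following form.

\begin{corollary}
Let $\alpha$ and $V$ be as in Theorem \ref{main}. For almost every $E$ with
zero Lyapunov exponent and every $x\in\T$, all solutions of
$H_{V,\alpha,x}\psi=E\psi$ are bounded.
\end{corollary}

\subsection{The structure of this paper}

Section \ref{prelim} fixes notation. In Section \ref{initial} we choose the
energy, the phase and the first scale. Section \ref{inductive} contains the
induction, and Theorem \ref{main} is deduced in Section \ref{final}.

\section{Definitions and preliminaries}\label{prelim}

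Scalars are identified with scalar matrices. Matrix norms are operator norms
for a Euclidean structure on $\R^2$, extended to a Hermitian structure on
$\CC^2$. Thus $\|Q^{-1}\|=\|Q\|$ when $\det Q=1$. Throughout, $A=S_E^V$, and we
may assume $0<\alpha<1$.

\subsection{Quasiperiodic cocycles}

Put $A_j(x)=A(x+(j-1)\alpha)\cdots A(x)$ and $A_0=1$. The Lyapunov exponent is
$L(E)=\lim_j j^{-1}\int_\T\ln\|A_j\|\,dx$. We use Kotani theory
\cite{Kotani,Simon} in the form stated in \cite[Theorem 2.1]{AK06}.

\begin{theorem}[Kotani]\label{kotani}
Let $\alpha$ be irrational and $V$ continuous. For almost every $E$ with
$L(E)=0$ there is a measurable $B:\T\to SL(2,\R)$ with $\|B\|\in L^2(\T)$ such
that \eqref{conj} holds for almost every $x$.
\end{theorem}

Let $\JJ$ be the rotation by $\pi/2$, and set $J_B=B^{-1}\JJ B=\JJ B^TB$. Then
\begin{equation}\label{invariant}
A_j(x)J_B(x)=J_B(x+j\alpha)A_j(x)\qquad\text{for almost every }x.
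\end{equation}

\subsection{Continued fraction expansion}

Let $a_n$ be the partial quotients and $p_n/q_n$ the convergents of $\alpha$.
The numbers $\beta_n=q_n\alpha-p_n$ alternate in sign, and
\[
q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad
|\beta_{n-1}|=a_{n+1}|\beta_n|+|\beta_{n+1}|,\qquad
|q_n\beta_{n-1}-q_{n-1}\beta_n|=1 .
\]
Put $\ell_n=|\beta_{n-1}|+|\beta_n|$. These relations give
$\ell_{n+1}\le\min(|\beta_{n-1}|,2|\beta_n|)$ and
\begin{equation}\label{ell}
1\le q_n\ell_n\le2,\qquad \ell_{n+1}\le\tfrac23\ell_n,\qquad
a_{n+1}\ell_{n+1}\le2\ell_n .
\end{equation}
We write $P_n=A_{q_n}$ and $u_n=\frac12\tr P_n$. Since $A$ is $1$-periodic,
\begin{gather}
P_n(x+\beta_m)P_m(x)=P_m(x+\beta_n)P_n(x),\label{comm}\\
A_{iq_n+j}(x)=A_j(x+i\beta_n)\,P_n(x+(i-1)\beta_n)\cdots P_n(x).\label{prod}
\end{gather}

\subsection{Trigonometric polynomial approximations}

For $0<h\le1$ let $V^h(z)=\sum_{|l|\le1/h}\widehat V(l)\me^{2\pi\mi lz}$, and
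let $V^0=V$. A superscript $h$ marks the objects built from $V^h$ in place of
$V$. For $h>0$ the map $A^h$ is entire, $SL(2,\CC)$-valued and real on $\R$,
and \eqref{comm}, \eqref{prod} hold for it on all of $\CC$. The coefficients
$\widehat V(l)$ decay faster than any power, so for all $k,p\ge0$
\begin{equation}\label{trunc}
\|\partial^kA^{h'}(z)\|\le C_k,\qquad
\|\partial^k(A^h-A^{h'})(z)\|\le C_{k,p}h^p
\qquad(0\le h'\le h,\ |\Im z|\le2h').
\end{equation}

\subsection{Almost commuting matrices}

An \emph{axis} is a complex $2\times2$ matrix $J$ with $\tr J=0$ and
$\det J=1$. It satisfies $J^2=-1$, and the matrices commuting with it are those
of the form $u+vJ$. Note that $\det(u+vJ)=u^2+v^2$.

\begin{lemma}\label{algebra}
Let $J$ be an axis with $\|J\|\le2$, let $Q\in SL(2,\CC)$, and put
$u=\frac12\tr Q$, $\eta=\|[J,Q]\|$. Then for some $v$ with $u^2+v^2=1$,
\[
\|Q-u-vJ\|\le3\eta,\qquad\text{and hence}\qquad\|Q\|\le2+3|u|+3\eta .
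\]
If $J$ and $Q$ are real, then $|u|\le1+\eta$.
\end{lemma}

\begin{proof}
The matrix $W=\frac12[J,Q]J=\frac12(Q+JQJ)$ has norm at most $\eta$. It
anticommutes with $J$, so it is traceless, while $Q-W$ commutes with $J$. Thus
$Q-u=wJ+W$ for a scalar $w$. Squaring gives $1-u^2=w^2+\det W$. For one of the
two square roots $v$ of $1-u^2$ we have
$|v-w|^2\le|v^2-w^2|=|\det W|\le\eta^2$, and the first claim follows. In the
real case $w^2\ge0$, so $u^2\le1+\eta^2$.
\end{proof}

\section{The initial step}\label{initial}

\subsection{Choice of the energy and the phase}

\begin{lemma}\label{exclude}
For all $n$, $x$ and $0<t\le\frac12$, the set
$\{E\in\R:|1-u_n(x)^2|<t^2\}$ has measure at most $32t$.
\end{lemma}

\begin{proof}
Let $q=q_n$, and let $H$ be the Schr\"odinger operator whose $q$-periodic
potential equals $V(x+j\alpha)$ for $0\le j<q$. For $E$ in the set,
$u_n(x)=\pm\cos\theta$ with $\theta$ real or imaginary and $|\theta|\le2t$. So
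$H\psi=E\psi$ has a nonzero solution with $\psi_{j+q}=\pm\me^{\mi\theta}\psi_j$.
The sequence $\varphi_j=\me^{-\mi j\theta/q}\psi_j$ satisfies
$\varphi_{j+q}=\pm\varphi_j$ and
\[
((H-E)\varphi)_j=(1-\me^{\mi\theta/q})\varphi_{j+1}
+(1-\me^{-\mi\theta/q})\varphi_{j-1}.
\]
Hence $\|(H-E)\varphi\|\le8tq^{-1}\|\varphi\|$ in the $\ell^2$ norm over one
period. By self-adjointness, $E$ lies within $8t/q$ of one of the $2q$ periodic
or antiperiodic eigenvalues of $H$.
\end{proof}

Put $X_j(x)=A_j(x)^{-1}(A^{-1}A')(x+j\alpha)A_j(x)$, so that
$A_N^{-1}A_N'=\sum_{j<N}X_j$.

\begin{lemma}\label{choice}
For almost every $E$ with $L(E)=0$, and $B$ as in Theorem \ref{kotani}, there
are $\gamma\in(0,\frac14]$, $x_*\in\T$ and an infinite set $\cN\subset\N$ with
the following properties, where $J_*=J_B(x_*)$.
\begin{enumerate}
\item[(i)] $|1-u_m(x_*)^2|\ge4\gamma^2(1+m-n)^{-4}$ whenever $n\in\cN$ and
$m\ge n$.
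\item[(ii)] $\sum_{j\le N}\|A_j(x_*)\|^2=O(N)$, and $N^{-1}\sum_{j<N}X_j(x_*)$
converges to some $Y\in\R J_*$.
\item[(iii)] As $n\to\infty$ in $\cN$, $B(\cdot+\beta_n)\to B$ almost
everywhere, $P_n(x_*)\to R$ and $P_{n-1}(x_*)\to R'$, where
$R,R'\in\exp(\R J_*)$ and $R\ne\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\gamma$, call $x$ \emph{good for $n$} if the inequality in (i) holds at
$x$ for all $m\ge n$. Let $f_n(E)$ be the measure of the set of phases that are
not good for $n$. Lemma \ref{exclude} gives $\int f_n\,dE\le128\gamma$. By
Fatou's lemma, $\liminf f_n<\frac12$ outside a set of measure at most
$256\gamma$. So for almost every $E$ there are $\gamma$ and an infinite $\cN$
with $f_n(E)<\frac12$ for $n\in\cN$. Fix such an $E$ for which $B$ exists.

Since $\|A_j(x)\|\le\|B(x+j\alpha)\|\|B(x)\|$, Birkhoff's theorem gives the
first part of (ii) at almost every phase. Next let $U(x)$ be the rotation in
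\eqref{conj}. The map $(x,g)\mapsto(x+\alpha,U(x)g)$ preserves Haar measure on
$\T\times SO(2,\R)$. The function $g^{-1}B(x)X_0(x)B(x)^{-1}g$ is integrable,
and its value at the $j$-th iterate of $(x,g)$ is $g^{-1}B(x)X_j(x)B(x)^{-1}g$.
So by Birkhoff's theorem $Y(x)=\lim N^{-1}\sum_{j<N}X_j(x)$ exists almost
everywhere. It is traceless and satisfies $A(x)Y(x)=Y(x+\alpha)A(x)$.

Translation is continuous in measure. After thinning $\cN$, the translates of
$B$ and $Y(\cdot)$ by $\beta_n$ and by $\beta_{n-1}$ therefore converge almost
everywhere to $B$ and $Y(\cdot)$. The phases that are good for infinitely many
$n\in\cN$ have measure at least $\frac12$. Choose among them an $x_*$ along
whose orbit all the preceding almost sure statements hold, and thin $\cN$ to
get (i). We have $P_n(x_*)\in B(x_*+\beta_n)^{-1}SO(2,\R)B(x_*)$, and likewise
for $n-1$, so a last thinning gives the limits in (iii). By (i) with $m=n$,
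$R\ne\pm1$. Finally $P_n(x_*)Y(x_*)=Y(x_*+\beta_n)P_n(x_*)$, so $Y=Y(x_*)$
commutes with $R$, hence with $J_*$.
\end{proof}

From now on we fix these data. We translate $V$ and $B$ so that $x_*=0$, and we
give $\R^2$ the Euclidean norm $w\mapsto|B(0)w|$. The group $\exp(\R J_*)$,
which contains $J_*$, then consists of isometries.

\subsection{Transfer matrices near the chosen phase}

\begin{lemma}\label{start}
Fix $\Lambda>0$. As $N\to\infty$,
\[
A_j^h(z)=A_j(0)(1+o(1)),\qquad A_N^h(z)^{-1}(A_N^h)'(z)=o(N),
\]
uniformly for $0\le j\le N$, $0\le h\le\Lambda/N$, $|z|\le\Lambda/N$ and
$|\Im z|\le2h$.
\end{lemma}

\begin{proof}
Write $X_j=X_j(0)$, $w_j=\|A_j(0)\|^2$ and $G_j=A_j(0)^{-1}A_j^h(z)$. Then
$X_j=O(w_j)$ and $\sum_{j\le N}w_j=O(N)$. By \eqref{trunc} and Taylor's
formula,
\[
G_{j+1}=\bigl(1+zX_j+O(w_j/N^2)\bigr)G_j,
\]
so the $G_j$ are uniformly bounded. We now average in the usual way. Let
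$Z_j=z\sum_{i<j}(X_i-Y)$, which is $o(1)$ by Lemma \ref{choice}(ii), and let
$F_j=(1-Z_j)G_j$. Then
\[
F_{j+1}=(1-Z_j+zY)G_j+o(w_j/N)=\me^{zY}F_j+o(w_j/N).
\]
Summing the errors, we get
\begin{equation}\label{expY}
G_j=\me^{jzY}+o(1).
\end{equation}

We claim that $Y=0$. The map $A$ is homotopic to a constant, so it lifts to a
continuous $1$-periodic map into the universal cover of $SL(2,\R)$. The identity
\[
P_n(\beta_{n-1})P_{n-1}(0)=P_{n-1}(\beta_n)P_n(0)
\]
holds for the lifted products. Take $h=0$, $N=q_n$ and $\Lambda=2$ in
\eqref{expY}. By continuity in the real variable $z$, starting from $z=0$, the
element $\exp(-jzY)G_j$ is close to the identity in the cover as well. Let
$n\to\infty$ in $\cN$ along a subsequence on which $q_n\beta_{n-1}\to t$ and
$q_{n-1}\beta_n\to t'$, so that $|t-t'|=1$. Central factors in the lifts of
$P_n(0)$ and $P_{n-1}(0)$ cancel from the identity, and we obtain
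$\widetilde R\exp(tY)\widetilde R'=\widetilde R'\exp(t'Y)\widetilde R$ for lifts
of $R$ and $R'$. All these factors lie in the preimage of the circle
$\exp(\R J_*)$, a group isomorphic to $\R$. Hence $(t-t')Y=0$, as claimed.

Thus $G_j=1+o(1)$, and
\[
A_N^h(z)^{-1}(A_N^h)'(z)=\sum_{j<N}G_j^{-1}\bigl(X_j+O(w_j/N)\bigr)G_j
=\sum_{j<N}X_j+o(N)=o(N).\qedhere
\]
\end{proof}

\section{The inductive step}\label{inductive}

\subsection{Sketch of the proof}

Suppose for a moment that $V$ is analytic, that $P_{n-1}$ and $P_n$ are bounded
on a complex rectangle, and that $u_n$ stays away from $\pm1$. Then \eqref{prod}
gives the crude bound $\|P_{n+1}\|\le C^{a_{n+1}}$. On the other hand, by
\eqref{comm} and Cauchy's estimate, the commutator $[P_n,P_{n+1}]$ and the
oscillation of $u_{n+1}$ are small compared with the size of $P_{n+1}$ on a
slightly larger rectangle. Lemma \ref{algebra} turns this into
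\[
\sup_{\text{smaller}}\|P_{n+1}\|\le5+\lambda\sup_{\text{larger}}\|P_{n+1}\|,
\qquad\lambda\ll1 .
\]
Applying this about $a_{n+1}$ times removes the exponential, at a summable loss
of domain. For smooth $V$ we argue in the same way for all the $V^h$ at once,
on rectangles of height comparable to $h$.

\subsection{Main iteration lemma}

Fix an integer $s\ge2$. In this section $C$ denotes absolute constants. Two
further absolute constants, a large $K\ge1$ and a small $\delta\le1$, will be
chosen in terms of these. For $n\ge n_0$ put
\[
\gamma_n=\frac{\gamma}{(1+n-n_0)^2},\quad
\eps_n=\eps\Bigl(\frac89\Bigr)^{n-n_0},\quad
r_n=\frac{\ell_n}{\eps_n},\quad b=2r_{n_0},\quad h_n=\min(b,q_n^{-1/s}).
\]
We first fix $\eps>0$, depending only on $\gamma$ and $\delta$, so that
\begin{equation}\label{small}
\eps_n\le\delta\gamma_n^4\qquad\text{for all }n\ge n_0,
\end{equation}
and then take $n_0\in\cN$ sufficiently large. By \eqref{ell},
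$q_n\ge(3/2)^{n-n_0}$, so $\eps_n\ge\eps q_n^{-1/3}$. Hence, again by
\eqref{ell},
\begin{equation}\label{radii}
r_{n+1}\le\tfrac34r_n,\qquad a_{n+1}r_{n+1}\le3r_n,\qquad
\ell_n\le\tfrac1{20}r_n,\qquad 2r_n\le h_n .
\end{equation}
We work on the rectangles
\[
\Omega_n^h=\{z:\ |\Re z|\le b+r_n,\ |\Im z|\le h+\min(h,r_n)\}.
\]
They decrease with $n$, increase with $h$, and lie in the strip $|\Im z|\le2h$.

\begin{proposition}\label{iteration}
For $n\ge n_0$, $0\le h\le h_n$ and $z\in\Omega_n^h$, the following hold.
\begin{enumerate}
\item[(a)] $\|P_n^h(z)\|+r_n\|(P_n^h)'(z)\|\le100$.
\item[(b)] $|u_n^h(z)-u_n^0(0)|\le\gamma_n^2/100$.
\item[(c)] $P_n^h(z)=u_n^h(z)+v_n^h(z)J_n^h(z)$ for a scalar $v_n^h(z)$ and an
axis with $\|J_n^h(z)-J_*\|\le\frac12-\gamma_n$.
\item[(d)] If $|\Im z|\le4r_n$, then $\|A_j^h(z)\|\le\ell_n^{-K}$ for
$0\le j\le q_n$.
\end{enumerate}
\end{proposition}

We record some consequences of these statements at a given level $n$. By (a),
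(b) and Lemma \ref{choice}(i),
\begin{equation}\label{v}
|v_n^h|^2=|1-(u_n^h)^2|\ge|1-u_n^0(0)^2|-2\gamma_n^2\ge\gamma_n^2 .
\end{equation}
So $J_n^h=(P_n^h-u_n^h)/\sqrt{1-(u_n^h)^2}$, and closeness to $J_*$ selects a
continuous branch of the root. At real points this matrix is real or purely
imaginary, and closeness to $J_*$ forces it to be real. Differentiating gives
\begin{equation}\label{Jprime}
\|(J_n^h)'\|\le C\gamma_n^{-2}r_n^{-1}.
\end{equation}
Statement (d) serves only to compare different truncations.

\begin{lemma}\label{compare}
Assume {\rm(d)} at level $n$. If $0\le h'\le h\le h_n$, $z\in\Omega_n^{h'}$ and
$|\Im z|\le4r_n$, then for every $k\ge0$
\[
\|\partial^k(P_n^h-P_n^{h'})(z)\|\le c_k/q_n,
\]
where $c_k$ does not depend on $n_0$, $n$, $h$, $h'$ or $z$.
\end{lemma}

\begin{proof}
A block of consecutive factors of $P_n^h(z)$ has the form
$A_j^h(z)A_i^h(z)^{-1}$, so its norm is at most $q_n^{2K}$. The same holds for
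$h'$. By telescoping and Leibniz's rule, the derivative is a sum of $q_n^{k+1}$
terms. Each is a product of at most $k+2$ blocks, at most $k$ derivatives of
single factors, and one derivative of $A^h-A^{h'}$ of order between $0$ and
$k$. Since $h\le q_n^{-1/s}$, it suffices to take $p$ large in \eqref{trunc}.
\end{proof}

We prove Proposition \ref{iteration} by induction. For $n=n_0$, apply Lemma
\ref{start} with $N=q_{n_0}$ and $\Lambda=12/\eps$, together with Lemma
\ref{choice}. As $n_0\to\infty$ in $\cN$, uniformly for $h\le b$ and on
$\Omega_{n_0}^h$,
\[
P_{n_0}^h\to R,\qquad P_{n_0-1}^h\to R',\qquad r_{n_0}(P_{n_0}^h)'\to0,\qquad
\max_{j\le q_{n_0}}\|A_j^h\|=O(q_{n_0}^{1/2}).
\]
Here $R=\cos\theta+(\sin\theta)J_*$ with $\sin\theta\ne0$. So (a)--(d) hold at
level $n_0$, and moreover
\begin{equation}\label{base}
\|P_{n_0-1}^h\|\le100,\qquad r_{n_0}\|(P_{n_0}^h)'\|\le\eps
\qquad\text{on }\Omega_{n_0}^h .
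\end{equation}

Now assume (a)--(d) at the levels $n_0,\dots,n$. The passage to $n+1$ rests on
three lemmas. In them we fix $h\le h_{n+1}$, omit it from the matrices, and
write
\[
P=P_n,\quad J=J_n,\quad Q=P_{n+1},\quad u=u_{n+1},\quad a=a_{n+1},\quad
r=r_{n+1}.
\]
Let $\Omega^*=\{z\in\Omega_n^h:|\Re z|\le b+r_n-\ell_n\}$. It contains
$\Omega_{n+1}^h$ by \eqref{radii}. The first lemma is the crude bound.

\begin{lemma}\label{growth}
For $z\in\Omega^*$ and $0\le i\le a$,
\[
\|A_{iq_n}(z)\|+\|Q(z)\|\le C\exp\bigl(C\min(|\Im z|,r_n)/r\bigr).
\]
\end{lemma}

\begin{proof}
For real $x\in\Omega_n^h$ let $T(x)=\frac12(1-J_*J(x))$. Then $TJ=J_*T$ and
$\|T-1\|\le\frac14$, so $T(x)P(x)T(x)^{-1}$ lies in $\exp(\R J_*)$ and has norm
$1$. If $x+\mi y$ and $x+\beta_n$ lie in $\Omega_n^h$, then (a) and
\eqref{Jprime} give
\[
\|T(x+\beta_n)P(x+\mi y)T(x)^{-1}\|
\le1+C\frac{\min(|y|,r_n)}{r_n}+C\frac{|\beta_n|}{\gamma_n^2r_n}.
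\]
Multiply $i$ of these inequalities along \eqref{prod}. Since $a/r_n\le3/r$ and
$a|\beta_n|/r_n\le\eps_n\le\gamma_n^2$, this bounds $A_{iq_n}(z)$. Finally
$Q(z)=P_{n-1}(z+a\beta_n)A_{aq_n}(z)$, and the first factor has norm at most
$100$.
\end{proof}

The second lemma extracts what we need from the commutation relation.

\begin{lemma}\label{commute}
Let $\Omega=\{|\Re z|\le x_0,\ |\Im z|\le y_0\}\subset\Omega^*$ with
$x_0\ge\max(y_0,b)$, and let $D=\sup_\Omega(\|Q\|+r\|Q'\|)$. Then on $\Omega$
\[
\|[P,Q]\|+|u-u(0)|\le C\eps_nD,\qquad \|Q\|\le5+C\delta D .
\]
\end{lemma}

\begin{proof}
Given $z\in\Omega$, choose $\zeta\in\{z,z-\beta_n\}$ with
$\zeta,\zeta+\beta_n\in\Omega$. In the identity
$Q(\zeta+\beta_n)P(\zeta)=P(\zeta+\beta_{n+1})Q(\zeta)$, all four arguments lie
within $\ell_{n+1}\le\eps_nr$ of $z$. Replacing them by $z$ gives
$\|[P,Q](z)\|\le C\eps_nD$.

We turn to the trace. For $n_0\le m\le n$ let $\|P_m'\|$ denote the supremum
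over $\Omega_n^h$. By \eqref{comm},
$Q(z+\beta_m)=P_m(z+\beta_{n+1})Q(z)P_m(z)^{-1}$. Conjugation preserves the
trace, so
\[
|u(z+\beta_m)-u(z)|\le CD|\beta_{n+1}|\,\|P_m'\|
\qquad\text{if }z,\,z+\beta_m\in\Omega .
\]
Traverse a horizontal segment in $\Omega$ as in the Ostrowski expansion: for
$m=n_0,\dots,n$ in turn, take as many steps of length $|\beta_m|$ as fit, say
$d_m$. Then $d_{n_0}|\beta_{n_0}|\le6r_{n_0}$, and
$d_m|\beta_m|\le|\beta_{m-1}|\le\eps_mr_m$ for $m>n_0$. By \eqref{base} and
(a), in both cases $d_m|\beta_m|\,\|P_m'\|\le100\eps_m$. The piece left over
has length at most $|\beta_n|\le\eps_nr$. Moreover
$|\beta_{n+1}/\beta_m|\le2\ell_{n+1}/\ell_{m+1}\le2(2/3)^{n-m}$. So the
oscillation of $u$ on horizontal segments is at most
\[
\omega:=\eps_nD+CD\sum_{m=n_0}^n\eps_m(2/3)^{n-m}
=\eps_nD+C\eps_nD\sum_{m=n_0}^n(3/4)^{n-m}\le C\eps_nD .
\]
If $y_0>0$, then $u$ is holomorphic. The mean of $u$ over the segment
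$\Omega\cap\{\Im z=y\}$ then has $y$-derivative
$\mi\,(u(x_0+\mi y)-u(-x_0+\mi y))/(2x_0)$, of modulus at most $\omega/(2x_0)$.
As $y_0\le x_0$, we get $|u-u(0)|\le3\omega$ on $\Omega$.

Finally, \eqref{v} and \eqref{small} give
$\|[J,Q]\|\le C\eps_n\gamma_n^{-1}D\le C\delta D$. Lemma \ref{algebra} at the
real point $0$ yields $|u(0)|\le1+C\delta D$. Hence $|u|\le1+C\delta D$ on
$\Omega$, and the same lemma bounds $\|Q\|$.
\end{proof}

The third lemma plays the first two against each other.

\begin{lemma}\label{improve}
If $h\ge2r$, then $\|Q\|+r\|Q'\|\le66$ on $\Omega_{n+1}^h$.
\end{lemma}

\begin{proof}
Let $\sigma=\min(h,r_n)\ge\frac43r$ and $M=\lfloor2\sigma/r\rfloor\ge2$. For
$0\le i\le M$, let $\Omega^{(i)}$ be obtained by moving each side of
$\Omega_{n+1}^h$ outwards by $ir/10$, and let $\mu_i=\sup_{\Omega^{(i)}}\|Q\|$.
These rectangles lie in $\Omega^*$, because $r+Mr/10\le\frac{19}{20}\sigma$. On
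them $\min(|\Im z|,r_n)\le2\sigma$, so Lemma \ref{growth} gives
$\mu_M\le C^{M-1}$.

For $i<M$, Cauchy's estimate gives $\|Q\|+r\|Q'\|\le11\mu_{i+1}$ on
$\Omega^{(i)}$. By Lemma \ref{commute}, $\mu_i\le5+\lambda\mu_{i+1}$ with
$\lambda=C\delta$. Therefore
\[
\mu_1\le\frac5{1-\lambda}+(C\lambda)^{M-1}\le6
\]
if $\delta$ is small. Cauchy's estimate for $i=0$ finishes the proof.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{iteration}]
We verify the four statements at level $n+1$, each for all $h\le h_{n+1}$.

(d) Write $j\le q_{n+1}$ as $iq_n+j'$ with $0\le i\le a$ and $0\le j'\le q_n$.
For $|\Im z|\le4r$, formula \eqref{prod} and Lemma \ref{growth} give
$\|A_j^h(z)\|\le C\ell_n^{-K}$. This is at most $\ell_{n+1}^{-K}$ once
$(3/2)^K\ge C$.

(a) For $h\ge2r$ this is Lemma \ref{improve}. For $h<2r$, compare $P_{n+1}^h$
with $P_{n+1}^{2r}$ by Lemma \ref{compare}, which applies since
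$2r\le h_{n+1}$. The bound $66$ increases by at most $(c_0+rc_1)/q_{n+1}\le1$.

(b) Lemma \ref{commute} now applies on $\Omega_{n+1}^h$ with $D\le100$. With
Lemma \ref{compare} at $z=0$, it gives
\[
|u_{n+1}^h(z)-u_{n+1}^0(0)|\le C\eps_n+c_0/q_{n+1}\le C\eps_n
\le\gamma_{n+1}^2/100 .
\]
Here we used $\eps_n\ge\eps q_n^{-1/3}$, \eqref{small} and
$\gamma_{n+1}\ge\gamma_n/4$.

(c) Let $v$ be given by Lemma \ref{algebra} for $J_n^h(z)$ and $P_{n+1}^h(z)$.
As in \eqref{v}, statements (a) and (b) give $|v|\ge\gamma_{n+1}$. Then
$J_{n+1}^h=(P_{n+1}^h-u_{n+1}^h)/v$ is an axis, and
\begin{equation}\label{increment}
\|J_{n+1}^h-J_n^h\|\le\frac{3\,\|[P_n^h,P_{n+1}^h]\|}{\gamma_n\gamma_{n+1}} .
\end{equation}
By Lemma \ref{commute} and \eqref{small}, the right side is at most
$C\delta\gamma_n^2\le\gamma_n^2\le\gamma_n-\gamma_{n+1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

Let $E$ and $B$ be as in Lemma \ref{choice}. Fix $k\ge1$ and apply Proposition
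\ref{iteration} with $s=4k+2$. Objects without a superscript now refer to
$h=0$, and implied constants may depend on everything except $n$ and $x$.

For large $n$ we have $h_n=q_n^{-1/s}$, and $\Omega_n^{h_n}$ contains the disc
of radius $h_n$ about each point of $[-b/2,b/2]$. Cauchy's estimate for
$P_n^{h_n}$ and Lemma \ref{compare} give
\[
\partial^jP_n=O(q_n^{j/s})\quad\text{on }[-b/2,b/2],\qquad0\le j\le2k .
\]
On $I=[-b/4,b/4]$, relation \eqref{comm} therefore yields
$[P_n,P_{n+1}]=O(q_{n+1}^{-1+1/s})$. Insert this in \eqref{increment}. Also
differentiate $J_n=(P_n-u_n)/\sqrt{1-u_n^2}$, using \eqref{v} and
$\gamma_n^{-1}=O(n^2)$. For some $c=c(k)$ we obtain
\[
\|J_{n+1}-J_n\|_{C^0(I)}=O\bigl(n^cq_{n+1}^{-1+1/s}\bigr),\qquad
\|J_{n+1}-J_n\|_{C^{2k}(I)}=O\bigl(n^cq_{n+1}^{2k/s}\bigr).
\]
The interpolation inequality
$\|f\|_{C^k(I)}^2\le C_{k,I}\|f\|_{C^0(I)}\|f\|_{C^{2k}(I)}$ now gives
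\[
\|J_{n+1}-J_n\|_{C^k(I)}=O\bigl(n^cq_{n+1}^{-1/4}\bigr).
\]
Since $q_n$ grows at least exponentially, $J_n$ converges in $C^k(I)$ to a
field of real axes $J_\infty$ with $\|J_\infty-J_*\|\le\frac12$.

Next we identify the limit. By \eqref{invariant}, Lemma \ref{choice}(iii) and
(a), for almost every $x\in I$,
\[
v_n(x)[J_n(x),J_B(x)]=\bigl(J_B(x+\beta_n)-J_B(x)\bigr)P_n(x)\to0
\qquad(n\to\infty,\ n\in\cN).
\]
For $n\in\cN$, Lemma \ref{choice}(i) with $m=n$ and \eqref{v} give
$|v_n|^2\ge4\gamma^2-2\gamma_n^2\ge\gamma^2$. So $J_B(x)$ commutes with
$J_\infty(x)$, that is, $J_B(x)=\pm J_\infty(x)$. The real axes form a
hyperboloid with two sheets, exchanged by $J\mapsto-J$. Both $J_B(x)$ and
$J_\infty(x)$ lie on the sheet of $J_*$, the first because it is conjugate to
$J_*$ in $SL(2,\R)$ and the second because it is close to $J_*$. Hence
$J_B=J_\infty$ almost everywhere on $I$.

By \eqref{invariant}, $J_B$ agrees almost everywhere with a $C^k$ map on each
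interval $I+j\alpha$, $j\ge0$. The interiors of these intervals cover $\T$, and
$k$ was arbitrary. So $B^TB=\JJ^{-1}J_B$ has a $C^\infty$ representative, which
is symmetric and positive definite with determinant $1$. Its positive square
root $\widetilde B$ belongs to $C^\infty(\T,SL(2,\R))$, and
$\widetilde B(x)\in SO(2,\R)B(x)$ almost everywhere. Thus $\widetilde B$
satisfies \eqref{conj} almost everywhere, and by continuity everywhere. \qed

\end{document}
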